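\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\done}{\hfill\rule{2mm}{2mm}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf All Optimum Ground States of Generalized}
\vspace{2ex}
\centerline{\Large\bf Hubbard Models in Two and More Dimensions}
\vspace{4ex}

\begin{center}
\begin{minipage}{5in}
\centerline{\large Abstract}
\vspace{2ex}
We find all ground states of the generalized Hubbard model that minimize every
bond energy, on even hypercubic lattices of dimension $d\ge2$ and for all
couplings with $t\ne0$, $t\ne2X$. Besides product states there are seven
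explicit families, each with a necessary and sufficient parameter region. We
decide which faces of the known regions are true phase boundaries, and show that
the others can be crossed by an amount independent of the volume. We also prove
that a homogeneous spin system with at most $Z$ states per site, on a bipartite
lattice of coordination number $Z$, has a ground state of this kind only if it
has a product one. This bound is sharp and has fermionic versions.
\bigskip

PACS numbers: 71.10.Fd, 75.10.Jm, 71.27.+a
\end{minipage}
\end{center}
\vspace{3ex}

Most exact ground states of correlated electrons in more than one dimension have
been obtained by showing that a known eigenstate attains a lower bound on the
energy \cite{early}. The simplest such bound, familiar from valence-bond and
matrix product states \cite{aklt,ksz}, is the sum of the lowest eigenvalues of
the bond Hamiltonians. A state attaining it is called an optimum, or
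frustration-free, ground state. For the generalized Hubbard model, de Boer and
Schadschneider \cite{bs} found regions in which the standard paired and
magnetic states are optimum. Albeverio and Fei \cite{af} added further states
by means of four constructions for homogeneous systems. These results are
sufficient conditions for states chosen in advance. The authors of \cite{bs}
expected their bounds to be sharp, but calculations on larger clusters
\cite{sz,dsz,bec} improved some of the bounds while leaving others unchanged. For
the $\eta$-pairing state on a chain, Beccaria \cite{bec} traced the latter to
exact cluster eigenstates. Chains also carry further optimum states
\cite{chains}. For $d\ge2$ it has, to our knowledge, remained open which optimum
ground states exist and which of the bounds are exact.

We answer these two questions in statements IV and V below, except on two
hyperplanes of couplings where a band is flat. We begin with a converse to the
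product constructions of \cite{af}. Let $\Gamma$ be a bipartite graph with
$\Lambda$ sites, $P$ bonds and maximal coordination number $Z$. The space of one
site is $K=K_0\oplus K_1$, where $K_0$ and $K_1$ have even and odd fermion parity
and dimensions $p$ and $q$. Spin systems have $q=0$. The Hamiltonian
$H=\sum_{\langle ij\rangle}h_{ij}$ is {\it homogeneous} if all $h_{ij}$ are copies
of one even self-adjoint operator $h$ that is symmetric in its two sites. Let
$\eps$ be the lowest eigenvalue of $h$ and $C\subset K\otimes K$ its eigenspace.
The space of optimum ground states is $\cG=\ker(H-P\eps)$. It consists of the
states that lie in $C$ on every bond, and if $\cG\neq0$ it is the whole ground
space.

By a {\it product vector} we mean $a\otimes b\ne0$ with $a$ and $b$ of definite
parity. If $C$ contains one, then placing $a$ on one sublattice and $b$ on the
other gives an element of $\cG$. Conversely:

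I) For a spin system with $p\le Z$, $\cG\ne0$ implies that $C$ contains a product
vector. This can fail for $p=Z+1$.

II) For fermions the implication holds if $Z\ge\max(p,q)+2pq$.

III) For one band of electrons, with any $h$ that conserves their number, it
holds if $Z\ge4$.

{\sf [Proof].} We use the following algebraic fact.

\begin{quote}
$(*)$ Let $\dim\cX=n$, and let $C'\subset\cX\otimes\cY$ be a subspace containing
no nonzero $a\otimes b$. If $\Theta\in C'\otimes\cY^{\otimes(\ell-1)}$ is
symmetric in its $\ell$ factors $\cY$ and $\ell\ge n$, then $\Theta=0$.
\end{quote}

\noindent
It underlies the determinantal formula for hyperdeterminants of boundary format
\cite{gkz}, and a related degree bound is used in \cite{djl} to certify entangled
subspaces. Here is a proof. Contracting surplus factors, we may take $\ell=n$. Put
$w=\dim\cY$. The bilinear forms vanishing on $C'$ have no common zero on
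$\mathbb P(\cX)\times\mathbb P(\cY)$, which has dimension $n+w-2$. Hence
$n+w-1$ generic ones $f_1,\dots,f_{n+w-1}$ have no common zero either, and their
Koszul complex is exact. After twisting by ${\cal O}(1,n)$, its $j$-th term is a
sum of copies of ${\cal O}(1-j,n-j)$, where $0\le j\le n+w-1$. Now ${\cal O}(k)$ on
$\mathbb P^{N-1}$ has no cohomology for $-N<k<0$. This applies to the first factor
for $2\le j\le n$, and to the second for $j>n$. By the K\"unneth formula all terms
with $j\ge2$ have no cohomology, so the term $j=1$ maps onto the term $j=0$ on
global sections. Thus every form of bidegree $(1,n)$ can be written as
$\sum f_lg_l$. As a functional on such forms, $\Theta$ annihilates each $f_lg_l$.
So $\Theta=0$.

Suppose now that $C$ contains no product vector. Take a site $0$ with neighbours
$1,\dots,Z$. Let $\Pi$ project onto the states of these $Z+1$ sites that lie in
$C$ on all $Z$ bonds. It suffices to show that $\Pi=0$.

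For I and II, assume $\Pi\ne0$ and expand it in ordered products of matrix units
of the sites $0,\dots,Z$, in a basis of definite parities. Of the matrix units of
$K$, $2pq$ are odd, and odd units on different sites anticommute. Since $\Pi$ is
invariant under permutations of the neighbours, no odd unit occurs on two
neighbours in the same term. The largest number $k$ of odd units on the
neighbours is therefore at most $2pq$. Choose a term with odd units on the last
$k$ neighbours, and let $\Pi'\ne0$ be the coefficient of this $k$-site monomial in
$\Pi$. The operator $\Pi'$ acts on the sites $0,\dots,\ell$, where
$\ell=Z-k\ge\max(p,q)$. It has definite parity, is symmetric in the neighbours and
satisfies $(h_{01}-\eps)\Pi'=0$. By maximality of $k$ it contains only even units
on the neighbours. So it lies in the ordinary tensor product
${\rm End}\,K\otimes\cY^{\otimes\ell}$, with
$\cY={\rm End}\,K_0\oplus{\rm End}\,K_1$.

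Apply the first factor of $\Pi'$ to a suitable vector of definite parity. This
gives a nonzero symmetric $\Theta\in\cX\otimes\cY^{\otimes\ell}$ with $\cX=K_0$ or
$K_1$. Let $C'$ consist of those elements of $\cX\otimes\cY$ that land in $C$
whenever their second factor is applied to a vector of $K$. Then
$\Theta\in C'\otimes\cY^{\otimes(\ell-1)}$. If $0\ne a\otimes y\in C'$, choose $v$
of definite parity with $yv\ne0$; then $a\otimes yv$ is a product vector in $C$.
So $C'$ contains no such element, and $(*)$ gives the contradiction $\Theta=0$.

For the last claim of I, take spin $Z/2$ on a $Z$-regular lattice, and let $h$
project onto total spin $Z$. The valence-bond state is optimum \cite{aklt}. But
$h(a\otimes b)$ is the product of two nonzero binary forms, so it never vanishes.

For III, let $\Psi\ne0$ lie in the range of $\Pi$. Call an assignment of
occupation numbers $0,1,2$ to the $Z+1$ sites {\it present} if $\Psi$ has a
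component with these numbers. The space $C$ is graded by the electron number and
has no product vector. Hence on each bond, with the other occupations fixed:

(i) neither $(0,0)$ nor $(2,2)$ is present;

(ii) $(0,1)$ is present if and only if $(1,0)$ is, and likewise $(2,1)$ and $(1,2)$;

(iii) if $(2,0)$ is present, so is $(0,2)$ or $(1,1)$, and symmetrically.

\noindent
No present assignment has two empty sites. By (i) both would be neighbours of
the centre. A centre $1$ is then excluded by (ii) and (i). A centre $2$ with three
or more empty neighbours reduces to the excluded cases by (iii). A centre $2$ with
exactly two has a singly occupied neighbour by (i), and reduces to a centre $1$ by
(ii). In the same way there are never two doubly occupied sites.

Take a present assignment with as few singly occupied sites as possible. By (ii)
we may assume that the centre is singly occupied. At least $Z-2\ge2$ neighbours
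are singly occupied as well. On these two bonds $(0,2)$ and $(2,0)$ are absent, by
minimality. Fixing the states of the remaining sites, we get a nonzero state of
three spins $\frac12$ that lies in $C\cap(K_1\otimes K_1)$ on both bonds. This
contradicts the argument for I with $p=Z=2$. \done

Results of this type were known for two states per site \cite{qubits}. For more
states, product states were known to be approximately optimal as $Z\to\infty$
\cite{mf}, whereas I--III are exact at finite $Z$. In particular, one site and its
neighbours decide whether $\cG\ne0$. For anisotropic couplings on the square
lattice, the size of a deciding cluster is an uncomputable function of the local
dimension \cite{shi}.

We turn to the generalized Hubbard model of \cite{bs,af}. With $u=U/Z$ and
$m=\mu/Z$, its bond Hamiltonian is
\begin{equation}\label{h}
\begin{aligned}
h_{ij}={}&\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma})
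\,[-t+X(n_{i,-\sigma}+n_{j,-\sigma})]
+u\sum_{x=i,j}(n_{x\up}-\tfrac12)(n_{x\dn}-\tfrac12)\\
&+V(n_i-1)(n_j-1)
+Y(c^\dagger_{i\up}c^\dagger_{i\dn}c_{j\dn}c_{j\up}+{\rm h.c.})\\
&+\tfrac12J_{xy}(S_i^+S_j^-+S_j^+S_i^-)+J_zS_i^zS_j^z+m(n_i+n_j).
\end{aligned}
\end{equation}
Write $\ket2=c^\dagger_\up c^\dagger_\dn\ket0$. The sixteen bond states and their
diagonal energies are \cite{bs}
\[
\begin{array}{l|l}
00,\quad 22 & u/2+V,\quad u/2+V+4m\\
\sigma\sigma & -u/2+J_z/4+2m\\
T=\ket{\up\dn}+\ket{\dn\up},\quad S=\ket{\up\dn}-\ket{\dn\up}
 & -u/2-J_z/4\pm J_{xy}/2+2m\\
D_\pm=\ket{20}\pm\ket{02} & u/2-V\pm Y+2m\\
A_\pm=\ket{\sigma0}\pm\ket{0\sigma} & \mp t+m\\
B_\pm=\ket{\sigma2}\pm\ket{2\sigma} & \pm(t-2X)+3m
\end{array}
\]
where the upper sign in the third line refers to $T$. The only off-diagonal
element is $-2(t-X)$, between the normalized $S$ and $D_+$. For $t\ne X$ these two
are thus replaced by two mixtures, the lower of which is
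\begin{equation}\label{M}
\begin{gathered}
M=S+gD_+,\qquad g=\frac{E_S-E_M}{2(t-X)}\ne0,\\
E_M=\tfrac12(E_S+E_{D_+})-\sqrt{\tfrac14(E_S-E_{D_+})^2+4(t-X)^2}.
\end{gathered}
\end{equation}
For $t=X$ we put $g=0$ and $M=S$. We call these eigenvectors {\it levels},
counting both values of $\sigma$ as one level. Note that $S$ and $D_+$ are levels
only for $t=X$. Let $\cL$ be the set of levels of lowest energy.

The space $C$ is graded by the electron number $N$ and by $S^z$. If it contains a
product vector, it therefore contains a product of two basis vectors. So III shows,
for hypercubic lattices with $d\ge2$ and for all couplings, that $\cG\ne0$ if and
only if $\cL$ contains $00$, $22$, $\sigma\sigma$, or one of the pairs
$\{D_+,D_-\}$, $\{S,T\}$, $\{A_+,A_-\}$, $\{B_+,B_-\}$. The last two pairs require
$t=0$ and $t=2X$ respectively, and give at least $2^{\Lambda/2}$ ground states.
From now on we assume
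\begin{equation}\label{gen}
t\ne0,\qquad t\ne2X,
\end{equation}
and put
\[
\alpha={\rm sgn}\,t,\qquad \beta={\rm sgn}(2X-t),\qquad \gamma=\alpha\beta,\qquad
A=A_\alpha,\qquad B=B_\beta .
\]
The levels $A_{-\alpha}$ and $B_{-\beta}$ are never lowest. Also, $\gamma=-1$
implies $t\ne X$.

Let $\Gamma$ be bipartite with $\Lambda\ge8$. Suppose that its sites can be
numbered $1,\dots,\Lambda$ along a closed path, with $1$ and $4$ also neighbours.
This holds for the $2\times4$ rectangle. It also holds for every hypercubic lattice
with $d\ge2$ and even sides $\ge4$: such a lattice contains a spanning rectangular
grid, whose comb-shaped Hamiltonian cycle runs along three sides of a plaquette.
For $s=\pm1$ define
\begin{gather*}
\eta_s=\sum_xs^xc^\dagger_{x\up}c^\dagger_{x\dn},\qquad
\Sigma_s=\sum_xs^xS_x^-,\qquad a_{s\sigma}=\sum_xs^xc_{x\sigma},\qquad
\ket F=\prod_xc^\dagger_{x\up}\ket0,\\
W=\sum_{x\ne y}\alpha^{x+y}c^\dagger_{x\up}c^\dagger_{y\dn},\qquad
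\widetilde W=\sum_{x\ne y}(-\beta)^x(-\alpha)^yc^\dagger_{x\dn}c_{y\up},
\end{gather*}
and
\begin{equation}\label{new}
\begin{array}{lll}
\gamma=-1:&\Phi_k=\eta_-^k\,(W+\alpha g\,\eta_+)\ket0,&
\Xi_k=\Sigma_+^k\,(\widetilde W+\alpha g^{-1}\Sigma_-)\ket F,\\[2mm]
\gamma=+1:&\Phi_k=\eta_+^k\,(W+\frac{\alpha g}{k+1}\,\eta_+)\ket0,&
\Xi_k=\Sigma_+^k\,\widetilde W\ket F.
\end{array}
\end{equation}
In the following table $0\le k\le\bar k$, and a starred level is needed only for
$0<k<\bar k$. The {\it leading term} of a state is its part with $r$ singly
occupied sites. It is the whole state except possibly in rows 3 and 4.
\[
\begin{array}{c|l|c|c|l}
 &\mbox{state}&r&\bar k&\mbox{needed levels}\\ \hline
1&\eta_s^k\ket0&0&\Lambda&00\ (k\le\bar k-2),\ \ 22\ (k\ge2),\ \ D_s^*\\
2&\eta_\gamma^k\,a^\dagger_{\alpha\sigma}\ket0&1&\Lambda-1&
 \mbox{as in row 1 with }s=\gamma,\ \ A\ (k<\bar k),\ \ B\ (k>0)\\
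3&\Phi_k&2&\Lambda-2&\mbox{as in row 2, and }M\\
4&\Xi_k&\Lambda-2&\Lambda-2&\sigma\sigma,\ T^*,\ A,\ B,\ \
 M\ (\gamma=-1)\mbox{ or }D_-\ (\gamma=1)\\
5&\Sigma_+^k\,a_{-\alpha,\up}\ket F&\Lambda-1&\Lambda-1&\sigma\sigma,\ T^*,\ A\\
6&\Sigma_+^k\,a^\dagger_{-\beta,\dn}\ket F&\Lambda-1&\Lambda-1&\sigma\sigma,\ T^*,\ B\\
7&\Sigma_s^k\ket F&\Lambda&\Lambda&\sigma\sigma,\ \ T^*\ (s=1)\mbox{ or }S^*\ (s=-1)
\end{array}
\]

IV) Assume (\ref{gen}). A state of the table is an optimum ground state if and
only if all its needed levels belong to $\cL$. These states, together with the
occupation-number basis vectors that lie in $C$ on every bond, span $\cG$.

The parameter region of a state is thus obtained by equating the energies of its
needed levels and requiring that no other level be lower. The only nonlinear
condition comes from $M$. For $t\ne X$, $E_M\ge E$ means that $E_S>E$,
$E_{D_+}>E$ and $(E_S-E)(E_{D_+}-E)\ge4(t-X)^2$.

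{\sf [Proof].} {\it Step 1: the bond components of the listed states.} Fix a bond
$(i,j)$ with $i$ even and $j$ odd. A prime will denote omission of these two sites.

The leading terms of rows 2 and 3 are sums over all configurations with $k$
doubly and $r$ singly occupied sites. Each single site $x$ carries a factor
$\alpha^x$ and each double site $y$ a factor $\gamma^y$. For $r=2$ the two spins form
a singlet. Since $\alpha\gamma=\beta$, the bond components are among
$00,22,D_\gamma,A,B,S$. Each occurs exactly when there are enough sites of the
kinds involved, which gives the ranges in the table. Row 1 is treated likewise.

For rows 4--7 write $\ket F=\pm\ket{\up\up}\otimes\ket{F'}$. The bond parts of
$a_{-\alpha,\up}$ and $a^\dagger_{-\beta,\dn}$ turn $\ket{\up\up}$ into multiples of
$A$ and $B$. The two terms of $\widetilde W$ inside the bond turn it into
$-\alpha D_{-\gamma}$. The bond parts of $\Sigma_+$ and $\Sigma_-$ turn it into $T$
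and $-S$, and a second application gives $\ket{\dn\dn}$. The operator $\Sigma_+$
lowers the total spin. On the bond it preserves $A$, $B$ and the triplet, and
annihilates $S$ and $D_\pm$. It produces $T$ exactly when both spin directions
occur, that is, for $0<k<\bar k$.

It remains to check the terms in (\ref{new}) that contain $g$. For $\gamma=-1$, the
$S$-component of the leading term of $\Phi_k$ is
$\alpha S\otimes\eta_-'^{\,k}\ket0$. The $D_+$-component of $\eta_-^k\eta_+\ket0$ is
$D_+\otimes\eta_-'^{\,k}\ket0$, so the two combine to $\alpha M$. The other
components of $\eta_-^k\eta_+\ket0$ are proportional to
\[
00\otimes\eta_-'^{\,k}\eta_+'\ket0,\qquad
k\,D_-\otimes\eta_-'^{\,k-1}\eta_+'\ket0,\qquad
k(k-1)\;22\otimes\eta_-'^{\,k-2}\eta_+'\ket0 .
\]
They vanish outside the stated ranges, because
$\eta_-'^{\,\Lambda-3}\eta_+'\ket0$ is proportional to $\sum'_x(-1)^x=0$.

For $\gamma=1$ and $t\ne X$ only $k=0$ and $k=\bar k$ matter, since $D_+$ is not a
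level. Then $\eta_+^{k+1}\ket0$ consists of $(k+1)D_+\otimes\eta_+'^{\,k}\ket0$,
which again completes $M$, and of a component $00$ or $22$ respectively.

Finally, for $\gamma=-1$ the components of $\Xi_k$ along $D_+$ and $S$ add up to
$-\alpha g^{-1}M\otimes\Sigma_+'^{\,k}\ket{F'}$. The rest of
$\Sigma_+^k\Sigma_-\ket F$ lies in the triplet, and has no $T$-component for $k=0$.
The same holds for $k=\bar k$, because $\Xi_0$ has highest weight and so
$\Xi_{\bar k}$ is proportional to its spin reversal. Hence every listed state whose
needed levels are in $\cL$ belongs to $\cG$.

{\it Step 2: exchange of electrons.} The idea is that of Nagaoka's theorem and of
frustration by Fermi statistics \cite{nag}. Let $\Psi\in\cG$ have definite $N$ and
$S^z$, and let $\Psi^{(r)}$ be its part with $r$ singly occupied sites. For
$0<r<\Lambda$, take ordered lists $x=(x_1,\dots,x_r)$ and
$y=(y_1,\dots,y_{\Lambda-r})$ that together contain each site once. Put
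$d_z^0=\alpha^z$ and $d_z^2=\beta^zc^\dagger_{z\up}c^\dagger_{z\dn}$. The
coefficients of $\Psi$ on the vectors
\[
c^\dagger_{x_1\sigma_1}\cdots c^\dagger_{x_r\sigma_r}\,
d^{\tau_1}_{y_1}\cdots d^{\tau_{\Lambda-r}}_{y_{\Lambda-r}}\ket0,
\qquad \sigma_a\in\{\up,\dn\},\quad\tau_b\in\{0,2\},
\]
form a tensor
$\chi(x,y)\in(\mathbb C^2)^{\otimes r}\otimes(\mathbb C^2)^{\otimes(\Lambda-r)}$.
Reordering the lists by permutations $(\pi,\pi')$ acts on it as
${\rm sgn}(\pi)\,\pi\otimes\pi'$. Orthogonality of $\Psi$ to $A_{-\alpha}$ and
$B_{-\beta}$ says precisely that $\chi(x,y)$ is unchanged when two neighbouring
sites $x_a$ and $y_b$ trade places.

Trades across the bonds $(z,z+1)$ keep increasing lists increasing, and connect
all such pairs of lists. So $\chi(x,y)$ takes a single value $\chi$ on increasing
lists, and $\chi$ determines $\Psi^{(r)}$. A trade across any other bond reorders
the lists, and $\chi$ must be invariant under that reordering. The bond
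$(\Lambda,1)$ gives a simultaneous cyclic shift of both lists by one step. The bond
$(1,4)$ gives:

(i) a 3-cycle of the first three entries of $x$, if $x$ starts with $1,2,3$ and $y$
with $4$;

(ii) the same for $y$, with the roles of the lists reversed;

(iii) a transposition in both lists, if $x$ starts with $1,2$ and $y$ with $3,4$.

\noindent
Conjugating (i) and (ii) with the shift yields all 3-cycles of consecutive
entries. Hence $\chi$ is invariant under both alternating groups. The invariants of
the alternating group in $(\mathbb C^2)^{\otimes n}$, $n\ge2$, are
${\rm Sym}^n\oplus{\rm Alt}^n$. For $2\le r\le\Lambda-2$, (iii) and its fermionic
sign leave only
\begin{equation}\label{alt}
\chi\in({\rm Alt}^r\otimes{\rm Sym}^{\Lambda-r})\oplus
({\rm Sym}^r\otimes{\rm Alt}^{\Lambda-r}).
\end{equation}
Since ${\rm Alt}^n\,\mathbb C^2=0$ for $n\ge3$, we get $\Psi^{(r)}=0$ for
$3\le r\le\Lambda-3$. For $r=1,2,\Lambda-2,\Lambda-1$ the possible $\chi$ form spaces
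of dimension at most $2\Lambda$, $\Lambda-1$, $\Lambda-1$, $2\Lambda$, in which $N$
and $S^z$ fix $\chi$ up to a factor. By Step 1 the leading terms of rows 2--6 obey
the same conditions, and they realize all these values of $N$ and $S^z$. So
$\Psi^{(r)}$ is a multiple of one of them.

{\it Step 3: subtraction.} Each condition defining $\cG$ involves a single
$\Psi^{(r)}$, with one exception. If $t\ne X$ and $M\in\cL$, then on each bond the
$D_+$-component of $\Psi^{(r)}$ must equal $g$ times the $S$-component of
$\Psi^{(r+2)}$. If $t\ne X$ and $M\notin\cL$, both components must vanish. As
$\Psi^{(3)}=\Psi^{(4)}=0$, for $t\ne X$ the parts with $r=1,2$ have no
$D_+$-component.

Suppose that $\Psi^{(r)}\ne0$ for some $r\in\{1,2,\Lambda-2,\Lambda-1\}$. By Step 1
and the preceding remarks, all levels needed by the corresponding listed state are
then in $\cL$. That state lies in $\cG$, and we subtract a multiple of it. What
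finally remains is $\Psi^{(0)}+\Psi^{(\Lambda)}$, and both terms lie in $\cG$.

{\it Step 4: the sectors $r=0$ and $r=\Lambda$.} Let $r=0$, and suppose that exactly
one of $D_\pm$, say $D_s$, lies in $C$. Divide each amplitude by $\prod_ys^y$, taken
over the doubly occupied sites. The result is invariant under exchanges of
neighbours, so it depends only on $N$. This gives row 1, and its needed levels must
be in $\cL$. If both or neither of $D_\pm$ lie in $C$, the conditions are diagonal in
the occupation-number basis, and the solutions are spanned by basis vectors. For
$r=\Lambda$ the same argument with $T$ and $S$ gives row 7 or basis vectors. \done

Let us compare with the earlier lists, using the notation of \cite{af}. Row 1
contains the $\eta$-pairing states \cite{yang,bs}, and row 5 the ferromagnets with
one hole \cite{ksv}. The state $\psi_1$ belongs to row 7, $\psi_2$ and $\psi_4$ to
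row 6, $\psi_3$ and $\psi_5$ to row 5, and $\psi_6,\dots,\psi_9$ to row 2. The
families $\Phi_k$ and $\Xi_k$ appear in neither \cite{bs} nor \cite{af}; on a chain,
$\Phi_0$ is essentially the two-electron state of \cite{bec}. For $\gamma=-1$,
$\Xi_0$ is the counterpart of $\psi_1$ at $t\ne X$: a staggered spin wave dressed with
a pair of empty and doubly occupied sites. Again for $\gamma=-1$ we have
$\eta_-^\dagger\Phi_0=0$. The pseudospin algebra then gives
$\langle\eta_-\eta_-^\dagger\rangle=k(\Lambda-1-k)$ in $\Phi_k$, so these states have
off-diagonal long-range order when $k/\Lambda$ tends to a limit in $(0,1)$.

All seven rows can occur at once. Take
\[
t=1,\quad X=m=0,\quad u=\sqrt3,\quad V=-1-u/2,\quad Y=u+2,\quad J_z=J_{xy}=2u-4 .
\]
Then $\cL=\{00,22,\sigma\sigma,T,D_-,A,B,M\}$, and the ground state degeneracy is
exactly $8\Lambda$.

Statement IV also corrects two claims of \cite{af}. First, the states
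$\phi_l^\sigma$ and $\psi_l^\sigma$ with $2\le l\le\Lambda-2$ have $l$ parallel spins
in an otherwise empty or otherwise doubly occupied lattice. Their construction
treats the site vectors as commuting, which is legitimate on an open chain. Where
their bond vectors are lowest we have $\cG\ne0$, and by (\ref{alt}) $\cG$ contains no
such state. So under (\ref{gen}) they are not ground states there for $d\ge2$,
however the sites are ordered. Second, several regions in \cite{af} include a branch
in which $E_{D_+}$ lies below the bond energy of the state. Then $E_M$ does too, and
the state is not optimum.

A state may remain a ground state after it has ceased to be optimum, and IV tells
us when this happens. We now work on periodic hypercubic lattices with $d\ge2$ and
even sides $\ge4$. Fix $\alpha$, $\beta$, and one of the two cases $t=X$, $t\ne X$.
Let $\Psi$ be a listed state whose set $\cN$ of needed levels does not contain a
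mixed level $M$. Let $\cP$ be the set of couplings $(t,X,u,V,Y,J_{xy},J_z,m)$ for
which the levels in $\cN$ have a common energy $E_\cN$. Throughout $\cP$, $\Psi$ is an
eigenstate of energy $PE_\cN$. It is optimum exactly when $E_\lambda\ge E_\cN$ for
every other level $\lambda$.

Call $\lambda\notin\cN$ {\it active} if some state needs $\lambda$ and otherwise only
levels of $\cN$. Here we admit the listed states, the charge-density wave (which
needs $D_+$ and $D_-$) and the N\'eel state (which needs $S$ and $T$). By the table,
this notion does not depend on the lattice.

V) (a) If $\lambda$ is active, the bound $E_\lambda\ge E_\cN$ is necessary: wherever
it fails in $\cP$, $\Psi$ is not a ground state.

(b) Let $\lambda$ be inactive, and let $\cL=\cN\cup\{\lambda\}$ at some point of
$\cP$. Then this point has a neighbourhood in $\cP$, the same for all volumes and all
$d\ge2$, in which the ground space of $H$ does not change. In particular $\Psi$ remains
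a ground state on the side $E_\lambda<E_\cN$.

{\sf [Proof].} (a) By Step 1, the state that makes $\lambda$ active is supported on
every bond in $\cN\cup\{\lambda\}$, with nonzero weight on $\lambda$. Its mean energy is
therefore below $PE_\cN$.

(b) Let $R$ be the $2\times4$ rectangle and
$H_R=\sum_{\langle ij\rangle\subset R}(h_{ij}-E_\cN)$. At the given point $H_R\ge0$.
Apply IV to $R$. As $\lambda$ is inactive, $\ker H_R$ is spanned by states that use only
levels of $\cN$. These states do not depend on the couplings, and $H_R$ annihilates them
throughout $\cP$. On their orthogonal complement $H_R$ is strictly positive at the given
point, and by continuity in a neighbourhood of it. The placements of $R$ in the lattice
cover all bonds equally often. So $H-PE_\cN$ is a positive multiple of a sum of
nonnegative operators whose kernels are constant in that neighbourhood. \done

For the states of \cite{af}, the ferromagnet and the $\eta$-pairing states, the table
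gives the following inactive levels. All other bounds in their optimum regions are exact.
\[
\begin{array}{l|l|l}
\mbox{state}&\cN&\mbox{inactive levels}\\ \hline
\psi_1\ \ (t=X)&\sigma\sigma,\ S&D_+,\ D_-\\
\ket F&\sigma\sigma&D_-,\ \mbox{and }M\ (t\ne X)\mbox{ or }D_+\ (t=X)\\
\psi_2,\ \psi_4&\sigma\sigma,\ B&\mbox{as for }\ket F\\
\psi_3,\ \psi_5&\sigma\sigma,\ A&\mbox{as for }\ket F\\
\psi_6,\ \psi_8&22,\ B&T,\ A\\
\psi_7,\ \psi_9&00,\ A&T,\ B\\
\eta_s^k\ket0,\ \ 2\le k\le\Lambda-2&00,\ 22,\ D_s&T,\ M
\end{array}
\]
Thus each of these states is a ground state beyond its optimum region, uniformly in
the volume.

Statement V does not locate the true boundary behind an inactive bound, but the gain
can be large. Consider $\psi_1$, so that $t=X$ and $J_z=-J_{xy}\le0$, and write
$e_\lambda=E_\lambda-E_{\sigma\sigma}$. Let $D_s$ be the lower of $D_\pm$, and suppose
\[
e_{D_s}<0\le\kappa=\min(e_{00},\,e_{22},\,e_{D_{-s}},\,2e_A,\,2e_B).
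\]
Let $q_i$ project onto site $i$ being empty or doubly occupied, and $Q_{ij}$ onto
$D_s$. Comparing level by level,
\[
h_{ij}-E_{\sigma\sigma}\ge\tfrac12\kappa\,(q_i+q_j)-(\kappa-e_{D_s})\,Q_{ij}.
\]
Up to a sign change on one sublattice, $Q_{ij}$ is the singlet projector of the
two-level system $\{0,2\}$. Addition of angular momenta, as in Anderson's bound
\cite{and}, gives $\sum_jQ_{ij}\le\frac12(Z+1)q_i$. Summing over bonds, we find that
$\psi_1$ is a ground state whenever
\begin{equation}\label{gain}
e_{D_s}\ge-\frac{Z-1}{Z+1}\,\kappa .
\end{equation}

For example, let $m=0$ and $V\ge\max(|Y|/2,\ 2|t|+|Y|+J_z/4)$, and put
$\delta=u-V-J_z/4$. Then $e_{D_s}=\delta-|Y|$ and $\kappa=\delta+|Y|$. The condition
$\delta\ge|Y|$ of \cite{af} is improved by (\ref{gain}) to $\delta\ge|Y|/Z$. For
$\delta<0$ the charge-density wave has lower energy than $\psi_1$. The true boundary
therefore lies in the wedge $0\le\delta\le|Y|/Z$, which closes as $d\to\infty$; see
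Fig.~1.

\begin{figure}[ht]
\begin{center}
\begin{picture}(280,135)(-20,0)
\put(0,25){\vector(1,0){230}}
\put(0,0){\vector(0,1){130}}
\put(0,25){\line(1,1){95}}
\put(0,25){\line(4,1){210}}
\put(-12,122){$\delta$}
\put(-10,22){$0$}
\put(234,22){$|Y|$}
\put(98,120){\footnotesize $\delta=|Y|$}
\put(213,76){\footnotesize $\delta=|Y|/Z$}
\put(10,100){\footnotesize optimum}
\put(92,88){\footnotesize ground state by (\ref{gain})}
\put(150,38){\footnotesize undecided}
\put(70,8){\footnotesize not a ground state}
\end{picture}
\end{center}
\caption{Status of $\psi_1$ in the example, drawn for the square lattice.}
\end{figure}

\end{document}
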